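# ON THE POINCARÉ $n$-CATEGORY OF A TOPOLOGICAL SPACE

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

A guiding idea of A. Grothendieck's manuscript [1] is that the points, paths and higher homotopies of a space form an $n$-groupoid, and that every $n$-groupoid arises in this way. Z. Tamsamani [2] made this precise. He defined weak $n$-categories as certain multi-simplicial sets, the *$n$-nerves*. He attached an $n$-nerve $\Pi_n(X)$ to every topological space $X$, and showed that it is an $n$-groupoid with the homotopy groups of $X$ up to degree $n$. He conjectured, and then proved in [3], that $\Pi_n$ identifies the homotopy category of $n$-truncated spaces with that of $n$-groupoids.

This theorem now has semistrict forms (S. Paoli [4], D. Blanc and S. Paoli [5]) and a stable form [6]. A proof for Grothendieck's own globular definition is given in the recent preprint [7]. All these results concern groupoids. To obtain non-invertible arrows it is customary to equip the space with extra data: a class of directed paths (M. Grandis [8], T. Porter [9], P. Gaucher [10]) or a stratification ([11], [12], [13]). These works treat non-invertible arrows of dimension one.

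We show that no extra data are needed, in any dimension: *every weak $n$-category is the Poincaré $n$-category of an ordinary topological space*. We keep Tamsamani's formula, and the category $\mathrm{Top}$ of all spaces and all continuous maps. We change only the intervals which parametrize the cells.

His $\Pi_n(X)$ is a groupoid because $[0,1]$ can be run backwards. Call *interval* any compact connected totally ordered space $J$ with ends $0\neq1$, and call it *reversible* if some continuous map $J\to J$ exchanges the ends. An interval which contains a decreasing $\omega_1$-sequence and no increasing one is not reversible, so its topology alone gives it a direction. The cardinals $\omega_2,\omega_3,\dots$ do the same for higher arrows.

A sequence $J_1,\dots,J_n$ is *admissible* if paths parametrized by $J_k$ can be concatenated and can cross $J_{k-1}$ in both directions (Definition (1.1.1)). We define $\Pi_n(X)$ by Tamsamani's formula, with the $k$-th simplex built on $J_k$, and write $\Pi_{\infty,n}(X)$ for the untruncated version (Definition (2.3.1)). We call a functor a *localization* if it becomes an equivalence of $\infty$-categories once the maps which it sends to equivalences are inverted.

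**Theorem :** *Let $J_1,\dots,J_n$ be admissible, and let $r\le n$ be the largest integer such that none of $J_1,\dots,J_r$ is reversible.*

*(a) For every space $X$, $\Pi_n(X)$ is an $n$-nerf whose arrows of dimension $>r$ are invertible.*

*(b) The functors*
$$\Pi_n:\mathrm{Top}\to \mathrm{Cat}_{(n,r)},\qquad \Pi_{\infty,n}:\mathrm{Top}\to\mathrm{Cat}_{(\infty,r)}$$
*are localizations. So are their restrictions to Tychonoff spaces.*

*(c) If $X$ is metrizable or is a CW complex, $\Pi_n(X)$ is equivalent to Tamsamani's $n$-groupoid.*

These are Theorems (2.3.2), (2.5.2) and (2.4.1). Every value of $r$ occurs (Proposition (1.1.2)). The choice $J_k=[0,1]$ gives back the equivalence of [3]. For $r=n$, the whole category HO-$n$-Cat of [2] is obtained from $\mathrm{Top}$ by inverting continuous maps. An infinite sequence of intervals gives the same result for $(\infty,\omega)$-categories (Theorem (2.6.1)). As a first example, the compactified long ray represents the category $\bullet\to\bullet$.

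By (c), non-metrizable spaces are unavoidable when $r>0$. Our inverse functor is not the realization $|\Phi|$ of [2], and we do not construct a model structure.

The proof adds one dimension at a time, in a category of sheaves. Chapter 1 compares sheaves with categories enriched in sheaves. The comparison preserves finite products, which allows Chapter 2 to iterate it.

Several ideas are borrowed. Paths along arbitrary intervals are due to J. Cannon and G. Conner [14], who allow all intervals at once and so obtain a group. Simplices built on an interval come from Joyal's description of geometric realization (see [15], Chapter VIII). Covariance with respect to an interval, and its Yoneda argument, follow E. Riehl and M. Shulman [16]. We also use the singular construction of F. Morel and V. Voevodsky [17], and G. Segal's form [18] of Milnor's classifying space. The realization of (1.4) is modelled on the stratifications by posets used in [11] and [12].

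## CHAPTER 1 : PATHS ALONG AN INTERVAL

In this chapter we attach to a sheaf its category of paths along a fixed interval. We then construct a realization in the opposite direction.

### (1.1).— Notations and definitions

For an interval $J$ we write $\vee,\wedge$ for maximum and minimum, and $J^{op}$ for the opposite order. Gluing the last point of $J$ to the first point of $J'$ gives an interval $J+J'$. As for $[0,1]$, every open cover of $J$ is refined by a finite subdivision.

A *$J$-path* is a continuous map $\gamma$ with domain $J$. For $s\le t$ we write $\gamma[s,t]$ for the $J$-path $v\mapsto\gamma(s\vee(v\wedge t))$, which goes from $\gamma(s)$ to $\gamma(t)$.

**Definition (1.1.1) :** An interval $J$ is *divisible* if a $J$-path goes from the first point of $J+J$ to the last. It *dominates* $J'$ if there are $J$-paths in $J'$ from $0$ to $1$ and from $1$ to $0$. Put $J_0=[0,1]$; every interval dominates it, by Urysohn's lemma. A sequence $J_1,J_2,\dots$ is *admissible* if each $J_k$ is divisible and dominates $J_{k-1}$.

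**Proposition (1.1.2) :** *There is an infinite admissible sequence with no reversible term. For every $r\geq 0$ there is one in which $J_k$ is reversible exactly when $k>r$.*

**Proof :** For an interval $A$, let $D(A)$ be the Cantor set with each gap filled by a copy of $A$. Then $D(A)\cong D(A)+A+D(A)$. Collapsing summands shows that $D(A)$ is divisible and maps onto $A$, preserving the ends.

Let $\Lambda_k$ be the lexicographic product $\omega_k\times[0,1)$ with a last point added, and put
$$J_k=D(\Lambda_k^{op}+J_{k-1}+J_{k-1}^{op}).$$
This sequence is admissible. An uncountable regular cardinal is not a countable union of smaller sets. By induction, $J_k$ therefore contains no strictly monotone $\omega_{k+1}$-sequence and no strictly increasing $\omega_k$-sequence.

It does contain a strictly decreasing $\omega_k$-sequence $(y_\alpha)$. If a $J_k$-path in $J_k$ went from $1$ to $0$, the first times at which it reaches the $y_\alpha$ would increase strictly. So $J_k$ is not reversible.

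For the second assertion, replace all terms after $J_r$ by $D(J_r+J_r^{op})$, which is isomorphic to its opposite. ∎

**Lemma (1.1.3) :** *Let $J$ be divisible and not reversible. After replacing $J$ by $J^{op}$ if necessary, there is an open final segment $V\subset J$, with $0\notin V$ and $1\in V$, which no $J$-path leaves: if $\gamma(s)\in V$ and $s\le t$, then $\gamma(t)\in V$.*

**Proof :** Let $V$ be the set of points from which no $J$-path goes to $0$. It contains $1$ and not $0$. No path leaves it, because paths can be concatenated. Applied to the identity path, this shows that $V$ is a final segment. Either $V$ is open or its complement is. In the second case the complement has the required properties for $J^{op}$. ∎

The *$m$-simplex* of $J$ is
$$R^m_J=\{x\in J^m: x_1\ge\dots\ge x_m\}.$$
Its $i$-th vertex has $i$ coordinates equal to $1$ and the others equal to $0$. Cofaces repeat a coordinate, or insert an initial $1$ or a final $0$. Codegeneracies omit a coordinate. For $J=[0,1]$ this is the usual cosimplicial space. Passing to $J^{op}$ reverses the order of the vertices.

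Two maps are *$J$-homotopic* if they are linked by a finite zigzag of homotopies parametrized by $J$. Any two maps $f,g$ into $R^m_J$ are $J$-homotopic, through
$$f\vee(g\wedge t)\quad\text{and}\quad g\vee(f\wedge t),\qquad t\in J.\tag{1}$$
These homotopies are stationary wherever $f=g$.

*Sheaves.* We use $\infty$-categories as in [19], and write $\mathcal S$ for that of $\infty$-groupoids. Let $\mathcal T$ be the category of Tychonoff spaces of cardinality at most $\kappa$, where $\kappa$ bounds the cardinalities of our intervals. The *stalk* of a presheaf $\mathcal X:\mathcal T^{op}\to\mathcal S$ at a point $l\in L$ is the colimit of $\mathcal X(U)$ over the neighbourhoods $U$ of $l$.

*Sheaf* means hypercomplete sheaf for open covers. Sheaves form an $\infty$-topos $\mathcal E$. Sheafification $a$ preserves finite limits, and inverts exactly the maps which are equivalences on stalks ([19], §6.5.2). A topological space defines a sheaf of sets, denoted by the same letter.

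The functor $\Gamma\mathcal X=\mathcal X(*)$ is a stalk. Its left adjoint $\delta$, the constant sheaf functor, therefore satisfies $\Gamma\delta=\mathrm{id}$. Inspection of stalks also gives:

**(MV)** If the interiors of $A$ and $B$ cover $K\in\mathcal T$, then $K=A\sqcup_{A\cap B}B$ in $\mathcal E$.

We put $\mathcal X^K(L)=\mathcal X(L\times K)$. For a map $\mathcal G\to\mathcal X$ we put $\mathcal G^K_{/\mathcal X}=\mathcal G^K\times_{\mathcal X^K}\mathcal X$. We write $\mathrm{Sec}(\mathcal Y,\mathcal G)$ for the space of lifts of a given map $\mathcal Y\to\mathcal X$.

For the rest of the chapter $J$ is a divisible interval, and $R^m=R^m_J$.

### (1.2).— Covariant maps and null maps

**Definition (1.2.1) :** A map of presheaves $\mathcal G\to\mathcal X$ is *covariant* if
$$\mathrm{Sec}(L\times J,\mathcal G)\to\mathrm{Sec}(L\times0,\mathcal G)$$
is an equivalence for all $L\in\mathcal T$ and all $d:L\times J\to\mathcal X$. It is *null* if this holds whenever $d$ factors through $L$, that is, if $\mathcal G\simeq\mathcal G^J_{/\mathcal X}$. An object is null if its map to the point is null. A map of sheaves is *initial* if it is left orthogonal to the covariant maps of sheaves.

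Taking colimits, one may allow any presheaf as $L$. For sheaves, covariance says that $\mathcal G^J\to\mathcal G\times_{\mathcal X}\mathcal X^J$ is an equivalence, so it can be checked on stalks.

Covariant maps and null maps are stable under composition and base change. Initial and covariant maps form a factorization system ([19], §5.5.5). In particular, a pointed map over $\mathcal X$ between two (initial, covariant) factorizations of a point of $\mathcal X$ is an equivalence.

A *contraction* of a presheaf $\mathcal F$ to a point $e$ is a map $H:\mathcal F\times J\to\mathcal F$ such that $H_0$ is constant at $e$, $H_1$ is the identity, and $H$ is constant on $e\times J$. For example, $(x,v)\mapsto s\vee(x\wedge v)$ contracts $[s,t]\subset J$ to $s$.

**Lemma (1.2.2) :** *If $\mathcal F$ contracts to $e$ and $\mathcal G\to L\times\mathcal F$ is covariant, then*
$$e^*:\mathrm{Sec}(L\times\mathcal F,\mathcal G)\to\mathrm{Sec}(L\times e,\mathcal G)$$
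*is an equivalence. In particular $e$ is initial when $\mathcal F$ is a sheaf.*

**Proof :** A section over $L\times e$ gives a section of $H^*\mathcal G$ over $L\times\mathcal F\times0$. Extend it uniquely over $L\times\mathcal F\times J$, and restrict to $L\times\mathcal F\times1$. This defines a map $\tau$ in the direction opposite to $e^*$.

For a section $g$ over $L\times\mathcal F$, the extension of $e^*g$ is $H^*g$. Hence $\tau e^*\simeq\mathrm{id}$. The map $e^*\tau$ is transport along a constant path, so it is an equivalence. ∎

**Lemma (1.2.3) :** *Let $\mathcal X_\alpha\to\mathcal X$ be a jointly effective epimorphic family of sheaves. A map of sheaves $\mathcal G\to\mathcal X$ which becomes covariant (resp. null) over each $\mathcal X_\alpha$ is covariant (resp. null).*

**Proof :** The null case holds because $\mathcal G^J_{/\mathcal X}$ commutes with base change.

For the other case, take $d:L\times J\to\mathcal X$ and $l\in L$. By compactness we can choose a neighbourhood $U$ of $l$, a subdivision $0=t_0<\dots<t_p=1$, and points $s_0=0$ and $s_i<t_i$ for $0<i<p$, such that $d$ lifts to some $\mathcal X_\alpha$ on each $U\times[s_i,t_{i+1}]$.

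For $U'\subset U$ open, put $\Sigma[s,t]=\mathrm{Sec}(U'\times[s,t],\mathcal G)$. Lemma (1.2.2) gives
$$\Sigma[0,t_1]\simeq\Sigma[0,0],\qquad \Sigma[s_i,t_{i+1}]\simeq\Sigma[s_i,t_i].$$
By (MV), $\Sigma[0,t_{i+1}]\simeq\Sigma[0,t_i]$. Thus $\Sigma[0,1]\simeq\Sigma[0,0]$. ∎

**Lemma (1.2.4) :** *Let $\mathcal G\to L\times J$ be a map of presheaves, let $l\in L$, and put*
$$\mathcal G[s,t]=\operatorname*{colim}_{U\ni l}\mathrm{Sec}(U\times[s,t],\mathcal G).$$
*If $\mathcal G[s,t]\to\mathcal G[s,s]$ is an equivalence for all $s\le t$, then so is $(a\mathcal G)[0,1]\to(a\mathcal G)[0,0]$.*

**Proof :** Sheafification preserves the stalk $\mathcal G[0,0]$. It is therefore enough to show that $\mathcal G[0,1]\to(a\mathcal G)[0,1]$ is an equivalence.

Both sides define presheaves on the closed subintervals of $J$. Both send a union of two overlapping intervals to a fibre product: the first by hypothesis, the second by (MV). They have the same colimit over the neighbourhoods of any point of $J$.

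Fix a lifting problem for our map against $S^{p-1}\subset D^p$. Let $F[s,t]$ be the space of solutions of its restriction to $[s,t]$. Then $F$ also sends overlapping unions to fibre products, and its colimit over the neighbourhoods of any point is contractible.

Choose a subdivision $(t_i)$ and a solution on a neighbourhood of each $[t_i,t_{i+1}]$. Consecutive solutions become homotopic near their common subdivision point. After shrinking the overlaps, they glue one after another to a point of $F[0,1]$. So every lifting problem has a solution. ∎

**Corollary (1.2.5) :** *Sheafification preserves covariant maps and null maps.*

**Proof :** By Lemma (1.2.3) we may assume that the target is an object $K$ of $\mathcal T$. Pull back along $d:L\times J\to K$, with $d$ factoring through $L$ in the null case, and apply Lemma (1.2.4). In the covariant case its hypothesis holds by Lemma (1.2.2). In the null case it holds because $[s,t]$ is a retract of $J$. ∎

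**Proposition (1.2.6) :** *For a map of sheaves $\mathcal G\to\mathcal X$, the sheaf*
$$\overline{\mathcal G}=\operatorname*{colim}_{[m]\in\Delta^{op}}\mathcal G^{R^m}_{/\mathcal X}$$
*is the reflection of $\mathcal G$ into the null maps over $\mathcal X$. This nullification commutes with base change and finite products, and inverts $J$-homotopy equivalences over $\mathcal X$. The map $\mathcal G\to\overline{\mathcal G}$ is an initial effective epimorphism.*

**Proof :** Each map $[m]\to[1]$ gives a map $R^m\to J$. So the functor $L\mapsto\mathrm{Sec}(L\times R^\bullet,\mathcal G)$ turns $J$-homotopies over $\mathcal X$ into simplicial homotopies. Since $L\times J\to L$ is a $J$-homotopy equivalence, the colimit taken in presheaves is null over $\mathcal X$. By Corollary (1.2.5), so is $\overline{\mathcal G}$.

Mapping into a null object over $\mathcal X$ inverts $J$-homotopy equivalences over $\mathcal X$. By (1), each $\mathcal G\to\mathcal G^{R^m}_{/\mathcal X}$ is such an equivalence. Hence $\overline{\mathcal G}$ is the reflection.

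A covariant map to $\overline{\mathcal G}$ is null over $\mathcal X$, so the unit is initial. The other assertions follow from the formula. ∎

### (1.3).— The category of paths of a sheaf

A *Segal object* is a simplicial sheaf $Z$ with $Z_m\simeq Z_1\times_{Z_0}\dots\times_{Z_0}Z_1$. For $x\in\Gamma Z_0$, let $Z_{x/}\to Z$ be the coslice, given by $(Z_{x/})_m=\{x\}\times_{Z_0}Z_{1+m}$. We write $Z(x,-)\to Z_0$ for its part in degree $0$. The fibres $Z(x,y)$ are the *hom sheaves*.

Let $Z^\delta$ be the Segal object obtained by restricting the objects along $\delta\Gamma Z_0\to Z_0$. A map $Z^\delta\to W^\delta$ is a *weak equivalence* if it is surjective on components of the spaces of objects and is an equivalence on hom sheaves.

For a sheaf $\mathcal X$, put $N_m\mathcal X=\mathcal X^{R^m}$. Let $\overline N_m\mathcal X$ be its nullification over $\mathcal X^{m+1}$, for the map which evaluates at the vertices. Finally put
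$$\mathcal P\mathcal X=(\overline N\mathcal X)^\delta .$$
The functors $\overline N$ and $\mathcal P$ preserve finite products.

**Proposition (1.3.1) :** *$\overline N\mathcal X$ is a Segal object. If $J$ is reversible, it is a groupoid object.*

**Proof :** Let $Sp\subset R^m$ be the union, as sheaves, of the $m$ consecutive edges. We show that this inclusion is a $J$-homotopy equivalence relative to the vertices. The Segal condition then follows from Proposition (1.2.6).

Divisibility gives a map $\psi$ from $J$ to the $m$-fold sum $J+\dots+J$ which preserves the ends. Replacing it by its running maximum, we may assume that it is non-decreasing. Choose $0=a_0<\dots<a_m=1$ above the successive ends of the summands.

Divisibility also gives a map $\varepsilon:J\to J$ which fixes the ends and is constant near them: map $J$ to $J+J+J$ and collapse the outer summands.

Let $\rho$ be the composite of
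$$x\mapsto\bigvee_i(x_i\wedge a_i),$$
of $\psi$, and of the map which sends the $i$-th summand to the $i$-th edge by $\varepsilon$. Locally $\rho$ takes its values in one edge, so it is a map of sheaves $R^m\to Sp$. It fixes the vertices and sends each edge of $Sp$ into itself. Formula (1), used on $R^m$ and on each edge, gives the required homotopies.

Now let $J$ be reversible. The Segal space $\Gamma\overline NJ$ has arrows $0\to1$ and $1\to0$, and its endomorphism spaces are contractible by (1). So the identity path is an invertible arrow. A family of paths $L\times J\to\mathcal X$ induces a map $\Gamma\overline NJ\to\overline N\mathcal X(L)$, and hence defines an invertible arrow. Every arrow is locally of this form, and invertibility is a local property. ∎

**Lemma (1.3.2) :** *Let $Z$ be a Segal object such that $Z_1\to Z_0^2$ is null. Suppose given a map $NZ_0\to Z$ which is the identity on objects. Then every $Z(x,-)\to Z_0$ is covariant.*

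**Proof :** Let $d:L\times J\to Z_0$; we omit the variable in $L$. The paths $d[s,t]$ form a family of arrows of $Z$, which are identities when $s=t$. Hence $g\mapsto(t\mapsto d[0,t]\circ g)$ is a right inverse of the restriction of sections to $L\times 0$.

For a section $g$ over $L\times J$, consider
$$(t,v)\mapsto d[t\wedge v,t]\circ g(t\wedge v).$$
It lies over $d(t)$, which does not depend on $v$. By nullity, its restrictions to $v=0$ and $v=1$ agree, naturally in $g$. They are $d[0,t]\circ g(0)$ and $g(t)$. So the right inverse is also a left inverse. ∎

**Proposition (1.3.3) :** *The (initial, covariant) factorization of a point $x$ of $\mathcal X$ is*
$$*\to\overline N\mathcal X(x,-)\to\mathcal X.$$

**Proof :** The sheaf of paths starting at $x$ contracts to the constant path by $(\gamma,t)\mapsto\gamma[0,t]$. So the first map is initial, by Lemma (1.2.2) and Proposition (1.2.6). The second is covariant by Lemma (1.3.2). ∎

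**Proposition (1.3.4) :** *Suppose that $J$ dominates a divisible interval $J'$. Let $f:\mathcal X\to\mathcal X'$ be the $J'$-nullification of $\mathcal X$ over the point. Then $\mathcal Pf$ is a weak equivalence.*

**Proof :** Let $\mathrm{Cov}(\mathcal X)$ be the $\infty$-category of sheaves covariant over $\mathcal X$. By descent and Lemma (1.2.3), $\mathrm{Cov}$ sends colimits to limits. We claim that $\mathrm{Cov}(K)\to\mathrm{Cov}(K\times J')$ is an equivalence for $K\in\mathcal T$.

Let $\alpha$ and $\beta$ be $J$-paths in $J'$ from $0$ to $1$ and from $1$ to $0$. Then $s\wedge\alpha(t)$ contracts $J'$ to $0$, and $s\vee\beta(t)$ contracts it to $1$. By Lemma (1.2.2), sections of a covariant map over $L\times J'$ restrict by equivalences to both ends. This gives full faithfulness.

It also gives, for $\mathcal G\in\mathrm{Cov}(K\times J')$, a map $\mathcal G_0\times J'\to\mathcal G$ extending the identity of $\mathcal G_0=\mathcal G|_{K\times0}$. Any map $(k,t):L\to K\times J'$ is joined to $(k,0)$ by the $J'$-homotopy $(k,t\wedge s)$. Our map is an equivalence on sections over $(k,0)$, hence also over $(k,t)$. This proves the claim.

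It follows that $f^*:\mathrm{Cov}(\mathcal X')\to\mathrm{Cov}(\mathcal X)$ is an equivalence. By Proposition (1.3.3), both $\overline N\mathcal X(x,-)$ and $f^*\overline N\mathcal X'(fx,-)$ then corepresent the functor of sections over $x$. So $\mathcal Pf$ is an equivalence on hom sheaves. It is surjective on objects because $f$ is an effective epimorphism. ∎

### (1.4).— Realization of a Segal object

Suppose first that $J$ is not reversible and carries a segment $V$ as in Lemma (1.1.3). Representing an arrow by a copy of $J$ would create new objects along it. We let the arrow occur instead at one instant, on entering $V$.

Give a finite poset $P$ the topology whose open sets are the upward closed ones. Let $\underline P(K)$ be the set of continuous maps $K\to P$ which are non-decreasing along every $J$-path of $K$. Subdivision of paths shows that $\underline P$ is a sheaf. The functor $P\mapsto\underline P$ preserves finite limits.

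For a simplicial sheaf $Z$, let $Z_P(K)$ be the space of simplicial maps from the nerve of $P$ to $Z(K)$. We define $\|Z\|$ as the sheafification of
$$K\longmapsto\operatorname*{colim}_{(P,\ \phi\in\underline P(K))}Z_P(K).\tag{2}$$
This colimit is filtered, since $P\mapsto\underline P(K)$ preserves finite limits.

If $J$ is reversible, we define $\|Z\|$ simply as the colimit of $Z$.

Call a Segal object $Z$ *good* if every $Z(x,-)\to Z_0$ is covariant and, in the reversible case, $Z$ is a groupoid object. By (1.3), $\overline N\mathcal X$ is good. By Lemma (1.2.3), the covariance condition also holds whenever $Z_0$ is constant and the hom sheaves are null.

**Lemma (1.4.1) :** *(a) The functor $\|-\|$ preserves finite products and sends a constant simplicial sheaf $\mathcal Y$ to $\mathcal Y$. The map $\Gamma Z_0\to\Gamma\|Z\|$ is surjective on components. If $J$ is not reversible, this map is an equivalence and $\|-\|$ preserves finite limits.*

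*(b) There is a cosimplicial map $R^m\to\|\Delta[m]\|$.*

*(c) If $Z$ is good, then $\|Z_{x/}\|\to\|Z\|$ is covariant, and its pullback to $Z_0$ is $Z(x,-)$.*

**Proof :** In the reversible case (a) and (b) are clear, and $\|Z_{x/}\|$ is a point. Groupoid objects of $\mathcal E$ are effective, so the pullback of this point along the effective epimorphism $Z_0\to\|Z\|$ is $Z(x,-)$. Lemma (1.2.3) gives (c).

Suppose now that $J$ is not reversible.

(a) Filtered colimits and sheafification preserve finite limits. When computing a stalk of (2) at $k\in K$, we may shrink $K$ and replace $P$ by $P_{\ge\phi(k)}$. So the pairs in which $\phi(k)$ is the least element of $P$ are cofinal. Such a poset has contractible nerve, which gives the assertion on constant objects. For $K=*$ the colimit is attained at $P=*$.

(b) Use the map $R^m\to\underline{[m]}$ which counts the coordinates lying in $V$.

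(c) By the Segal condition, the pullback of $Z_{x/}$ to the constant simplicial object $Z_0$ is constant, with value $Z(x,-)$. So the second assertion follows from (a).

The maps $\underline P\times Z_P\to\|Z\|$ are jointly effective epimorphic. By Lemma (1.2.3), it suffices to check covariance along a map
$$(\phi,z):L\times J\to\underline P\times Z_P .$$
For $M\to L\times J$, let $\mathcal G(M)$ be the space of lifts to $Z(M)_{x/}$ of the restriction of $z$ to the subposet $\phi(M)\subset P$. This is a presheaf over $L\times J$, and it maps to the pullback of $\|Z_{x/}\|$.

A lift of a diagram indexed by a poset with least element $p$ amounts to an arrow $x\to z_p$. Indeed, the cone on the nerve is obtained from the nerve and this one edge by filling inner horns. By the cofinality noted in (a), the stalks at $m\in M$ of $\mathcal G$ and of the pullback of $\|Z_{x/}\|$ are thus both the space of germs of arrows $x\to z_{\phi(m)}$. So that pullback is $a\mathcal G$.

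Fix $l\in L$ and $s\le t$, and put $p=\phi(l,s)$. For $l'$ near $l$ and $v\in[s,t]$ we have
$$\phi(l',v)\ge\phi(l',s)\ge p.$$
Hence $\mathcal G[s,t]\to\mathcal G[s,s]$ is the restriction map for germs of sections of $Z(x,-)$ along $z_p:L\times J\to Z_0$. It is an equivalence by goodness and Lemma (1.2.2). Lemma (1.2.4) concludes the proof. ∎

Realizing the maps $Z_m\times\Delta[m]\to Z$ and using (b), we obtain a natural simplicial map
$$\eta:Z\to N\|Z\|\to\overline N\|Z\|.$$

**Theorem (1.4.2) :** *Let $Z$ be a good Segal object.*

*(a) The map $\eta:Z^\delta\to\mathcal P\|Z\|$ is a weak equivalence. It is an equivalence if $J$ is not reversible.*

*(b) Let $u:\overline NZ_0\to Z$ be the identity on objects. Then the map $\mathcal PZ_0\to\mathcal P\|Z\|$ induced by $Z_0\to\|Z\|$ agrees with $\eta u$ on objects and on hom sheaves.*

**Proof :** (a) The assertion on objects is Lemma (1.4.1)(a).

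The extra degeneracy of the coslice gives a simplicial homotopy $Z_{x/}\times\Delta[1]\to Z_{x/}$ from the constant map at $\mathrm{id}_x$ to the identity. It is stationary at $\mathrm{id}_x$, and its track at an object $f:x\to y$ lies over the arrow $f$.

Realizing it gives a contraction of $\|Z_{x/}\|$. By Lemmas (1.2.2) and (1.4.1)(c), the maps $*\to\|Z_{x/}\|\to\|Z\|$ form an (initial, covariant) factorization of $x$.

Projecting the tracks of this contraction to $\|Z\|$ defines a pointed map over $\|Z\|$,
$$\|Z_{x/}\|\to(\overline N\|Z\|)(x,-).$$
By Proposition (1.3.3) it is an equivalence. Its pullback to $Z_0$ is the map induced by $\eta$ on $Z(x,-)$, which proves (a).

(b) Both constructions give maps $(\overline NZ_0)(x,-)\to(\overline N\|Z\|)(x,-)$ over $Z_0\to\|Z\|$ which preserve $\mathrm{id}_x$. By Proposition (1.3.3) and orthogonality, such a map is unique up to homotopy. ∎

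## CHAPTER 2 : THE POINCARÉ $n$-CATEGORY

We now iterate Theorem (1.4.2) along an admissible sequence, and then return from sheaves to topological spaces. Replacing $J_k$ by its opposite preserves admissibility and merely reverses the $k$-arrows. We therefore assume that each non-reversible $J_k$ carries a segment as in Lemma (1.1.3).

### (2.1).— Notations and definitions

Let $\mathcal A$ be an $\infty$-category with finite products. An object of $\mathrm{Seg}(\mathcal A)$ consists of an $\infty$-groupoid of objects and of a simplicial system $\mathcal C(x_0,\dots,x_m)$ in $\mathcal A$ such that
$$\mathcal C(x_0,\dots,x_m)\simeq\prod_i\mathcal C(x_{i-1},x_i).$$
These are the categorical algebras of [20]. The full subcategory $\mathrm{Gpd}(\mathcal A)$ is defined by the further condition $\mathcal C(x,y,z)\simeq\mathcal C(x,y)\times\mathcal C(x,z)$.

Product-preserving functors, and natural transformations between them, act on both constructions. By descent, $\mathrm{Seg}(\mathcal E)$ is the $\infty$-category of Segal objects with a constant sheaf of objects.

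We use the following known results.

**(i)** ([20], §5 and §6.1.) Put $\mathrm{Cat}_{(\infty,0)}=\mathcal S$. Then $\mathrm{Cat}_{(\infty,k+1)}$ is the full subcategory of complete objects of $\mathrm{Seg}(\mathrm{Cat}_{(\infty,k)})$. Its inclusion has a left adjoint $c$, which preserves finite products and inverts the fully faithful, essentially surjective maps.

Starting from sets gives $\mathrm{Cat}_{(n,n)}$. Its objects with invertible arrows above dimension $r$ form $\mathrm{Cat}_{(n,r)}$. The functor $\pi_0$ induces a product-preserving reflection $\mathrm{Cat}_{(\infty,r)}\to\mathrm{Cat}_{(n,r)}$, called *truncation*.

**(ii)** ([21]; [22], Theorem 1.2 and §6.) A Segal $0$-category is a simplicial set. A Segal $(k+1)$-category is a set with a strict simplicial system $A(x_0,\dots,x_m)$ of Segal $k$-categories, such that $A(x)=*$ and the Segal maps are equivalences. It presents an $(\infty,k+1)$-category by applying $c$ recursively.

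The same definition starting from sets gives Tamsamani's $n$-nerves. Their localization at his equivalences is $\mathrm{Cat}_{(n,n)}$.

**Definition (2.1.1) :** Let $F:\mathcal A\to\mathcal B$ preserve finite products. Two product-preserving endofunctors of $\mathcal A$ are *$F$-connected* if they are linked by a finite zigzag of natural transformations between such functors, all inverted by $F$. We call $F$ *split* if it has a product-preserving section $G$ such that $GF$ is $F$-connected to the identity.

A split functor is a localization, since $G$ provides the inverse. A product-preserving reflection is split.

**Lemma (2.1.2) :** *(a) If $F$ is split, so are $\mathrm{Seg}(F)$ and $\mathrm{Gpd}(F)$.*

*(b) Let $F:\mathcal B\to\mathcal C$ be split, and let $A:\mathcal A\to\mathcal B$ and $B:\mathcal B\to\mathcal A$ preserve finite products. Suppose that $AB$ is $F$-connected to the identity and that $BA$ is $FA$-connected to the identity. Then $FA$ is split. In particular, composites of split functors are split.*

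**Proof :** For (a), apply $\mathrm{Seg}$ or $\mathrm{Gpd}$ to the section and to the zigzag.

For (b), let $G$ be the section of $F$. Since $FAB\simeq F$, the functor $BG$ is a section of $FA$. For the same reason, $BGFA$ is $FA$-connected to $BA$, and hence to the identity. ∎

**Lemma (2.1.3) :** *$\mathrm{Gpd}(\mathrm{Cat}_{(\infty,m)})=\mathrm{Gpd}(\mathcal S)$.*

**Proof :** Every non-empty hom object is equivalent to a group object $G$ of $\mathrm{Cat}_{(\infty,m)}$. Let $i$ be its inversion, and let $f:x\to y$ be an arrow of $G$. The arrow
$$f\cdot if=(f\cdot1_{iy})\circ(1_x\cdot if)=(1_y\cdot if)\circ(f\cdot1_{ix})$$
is invertible. Translations are equivalences, so $f$ has a right and a left inverse.

Each non-empty hom object of $G$ is thus equivalent to $G(1,1)$. This is a group object of $\mathrm{Cat}_{(\infty,m-1)}$, and we conclude by induction on $m$. ∎

### (2.2).— The $(\infty,n)$-category of a sheaf

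Fix an admissible sequence $J_1,\dots,J_n$, with $r$ as in the Introduction. Write $\mathcal P_k$ and $\|-\|_k$ for the constructions of Chapter 1 relative to $J_k$. Let $\ell_k:\mathcal E\to\mathcal E_k$ be the reflection onto the $J_k$-null sheaves. Define $F_k:\mathcal E\to\mathrm{Cat}_{(\infty,n-k)}$ by
$$F_n=\Gamma\ell_n,\qquad F_{k-1}=c\circ\mathrm{Seg}(F_k)\circ\mathcal P_k .$$
Let $r_k$ be the number of consecutive non-reversible terms at the start of $J_{k+1},\dots,J_n$. Thus $r_0=r$.

**Theorem (2.2.1) :** *The functor $F_k$ inverts the maps $\mathcal X\to\ell_k\mathcal X$. It takes its values in $\mathrm{Cat}_{(\infty,r_k)}$, and it is split as a functor to that category.*

**Proof :** The first assertion is clear for $k=n$. For $k<n$ it follows from Proposition (1.3.4).

We prove the rest by descending induction. Constant sheaves are null by Corollary (1.2.5). So $\delta$ is a section of $F_n$, and the required zigzag is
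$$\mathcal X\to\ell_n\mathcal X\leftarrow\delta\Gamma\ell_n\mathcal X.$$

Suppose that $F_k$ is split, with $k\geq1$. Its restriction to $\mathcal E_k$ is split by Lemma (2.1.2)(b), applied to the inclusion and to $\ell_k$. Lemmas (2.1.2) and (2.1.3) then show that $F=c\circ\mathrm{Seg}(F_k)$ is a split functor
$$\mathrm{Seg}(\mathcal E_k)\to\mathrm{Cat}_{(\infty,r_k+1)},$$
and restricts to a split functor $\mathrm{Gpd}(\mathcal E_k)\to\mathcal S$. We use the first if $J_k$ is not reversible, and the second if it is. In both cases the target is $\mathrm{Cat}_{(\infty,r_{k-1})}$, and $\mathcal P_k$ takes its values in the source.

Apply Lemma (2.1.2)(b) with $A=\mathcal P_k$ and $B=\|-\|_k$. By Theorem (1.4.2)(a), $F$ inverts $\mathcal C\to\mathcal P_k\|\mathcal C\|_k$. It remains to consider the zigzag of product-preserving functors
$$\mathcal X\to\|\overline N\mathcal X\|_k\leftarrow\|\mathcal P_k\mathcal X\|_k .$$
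The functor $F\mathcal P_k$ inverts the first arrow by Theorem (1.4.2), with $u$ the identity. It inverts the second by the naturality of $\eta$, since $\overline N\mathcal X$ and $\mathcal P_k\mathcal X$ are good and have the same restriction to constant objects. ∎

### (2.3).— Poincaré $n$-category of a topological space

**Definition (2.3.1) :** For a space $X$, let $S(X)(m_1,\dots,m_{n+1})$ be the set of continuous maps
$$f:R^{m_1}_{J_1}\times\dots\times R^{m_n}_{J_n}\times R^{m_{n+1}}_{J_n}\to X$$
with the following property: whenever the $k$-th variable is a vertex, the value of $f$ does not depend on the later variables. Put
$$\Pi_n(X)(m_1,\dots,m_n)=\pi_0\,S(X)(m_1,\dots,m_n,\bullet).$$

When all the intervals are $[0,1]$, this is Tamsamani's definition, in the form given by Proposition (2.3.4) of [2].

**Theorem (2.3.2) :** *$S(X)$ is a Segal $n$-category. The $(\infty,n)$-category $\Pi_{\infty,n}(X)$ which it presents is naturally equivalent to $F_0(X)$. Moreover $\Pi_n(X)$ is an $n$-nerf which presents the truncation of $F_0(X)$. In both, the arrows of dimension $>r$ are invertible.*

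**Proof :** For a sheaf of sets $\mathcal X$, put $S_n(\mathcal X)=\mathcal X(R^\bullet_{J_n})$ and
$$S_{k-1}(\mathcal X)_m=\coprod_{x_0,\dots,x_m\in\Gamma\mathcal X}S_k\big(N\mathcal X(x_0,\dots,x_m)\big).$$
Here $N\mathcal X(x_0,\dots,x_m)$ is the sheaf of $J_k$-simplices with the given vertices. Unwinding the recursion gives $S_0(X)=S(X)$.

We show that $S_k(\mathcal X)$ presents $F_k(\mathcal X)$, naturally in $\mathcal X$. For $k=n$ this is the formula of Proposition (1.2.6). Assume it for $k$. Since $F_k$ inverts $J_k$-nullification, the summand above presents
$$F_k\big(\ell_kN\mathcal X(x_0,\dots,x_m)\big)=F_k\big(\mathcal P_k\mathcal X(x_0,\dots,x_m)\big).$$
By Proposition (1.3.1) the Segal maps are equivalences. So $S_{k-1}(\mathcal X)$ presents $F_{k-1}(\mathcal X)$.

The assertion on $\Pi_n(X)$ follows by applying the product-preserving functor $\pi_0$ at the last level. Invertibility follows from Theorem (2.2.1). ∎

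### (2.4).— Comparison with the Poincaré $n$-groupoid

**Theorem (2.4.1) :** *Let $X$ be a Hausdorff space whose compact subspaces are metrizable. Then $S(X)$ is equivalent to the Segal $n$-category built with all intervals equal to $[0,1]$. In particular $\Pi_n(X)$ is equivalent to Tamsamani's $n$-groupoid.*

**Proof :** Consider the quotients of $J_k$ given by non-decreasing continuous surjections $q:J_k\to[0,1]$. They separate points, by Urysohn's lemma and passage to the running maximum. Any countable family $(q_i)_{i\ge1}$ of them factors through the single quotient $\sum2^{-i}q_i$.

An element $f$ of $S(X)$ has compact metrizable image, so it is determined by countably many real functions. By the Stone–Weierstrass theorem, these depend only on countably many of the functions $q$ of the coordinates. Hence $f$ factors through one such quotient of each $J_k$.

Thus $S(X)$ is a filtered union of copies of the classical construction. The transition maps are induced by non-decreasing surjections $q:[0,1]\to[0,1]$. It suffices to show that they are equivalences. We do so for all sheaves of sets, following the recursion of (2.3.2).

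At the last level, $q$ induces a natural self-map of $\operatorname{colim}_m\mathcal X(R^m_{[0,1]})$. To test it we may nullify $\mathcal X$. It is then an equivalence, because it is the identity in degree $0$.

At an earlier level, the map is the identity on objects. On each sheaf of paths, precomposition with $q$ is homotopic to the identity. Together with the induction hypothesis, this shows that the transition map is an equivalence. ∎

**Example (2.4.2) :** Take the non-reversible intervals of Proposition (1.1.2), and let $X=\Lambda_1$, with last point $\infty$. Any two other points are joined by an ordinary path.

Since $J_1$ maps onto $\Lambda_1^{op}$, there are $J_1$-paths from $\infty$ to every point. No $J_1$-path reaches $\infty$ from another point, for this would give an increasing $\omega_1$-sequence in $J_1$. Formula (1), reparametrized by $J_1\to\Lambda_1^{op}$, contracts the non-empty sheaves of paths. So $\Pi_{\infty,n}(X)$ is equivalent to $\bullet\to\bullet$ for every $n\ge1$.

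### (2.5).— Geometric realization

Let $\mathcal M$ be the ordinary category of simplicial presheaves on $\mathcal T$. Let $h:\mathrm{Top}\to\mathcal M$ send a space to the presheaf which it represents. Call a map of $\mathcal M$ a *real equivalence* if $\ell_0a$ inverts it.

**Proposition (2.5.1) :** *There is a functor $\rho$ from $\mathcal M$ to Tychonoff spaces such that $h\rho$ is linked to the identity by a natural zigzag of real equivalences. There is also a natural map $\rho hX\to X$ whose image under $h$ is a real equivalence.*

**Proof :** Let $Q\to\mathcal X$ be the functorial resolution of $\mathcal X\in\mathcal M$ in which each $Q_m$ is a sum of representables ([23], §2). Let $B_m$ be the corresponding disjoint union of spaces. Then $B$ is a simplicial space, and $Q_m\to hB_m$ is an isomorphism on stalks.

For a non-empty finite set $A\subset\mathbb N$, write $B_A=B_{|A|-1}$, and similarly $Q_A$. Inclusions act by face maps.

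Let $\rho\mathcal X$ be the set of pairs $(t,b)$, where $t:\mathbb N\to[0,1]$ has finite support and sum $1$, and $b\in B_{\operatorname{supp}t}$. Put $U_A=\{t_i>0\text{ for }i\in A\}$, and let $p_A:U_A\to B_A$ be the restriction of $b$. Give $\rho\mathcal X$ the coarsest topology for which the $t_i$ and the $p_A$ are continuous.

This space is Tychonoff. Indeed its points are separated, and its topology is generated, by the $t_i$ and the functions $(\min_{i\in A}t_i)\cdot gp_A$, extended by zero, where $g:B_A\to[0,1]$ is continuous.

Moving $t$ linearly to the barycentre of $A$ shows that $p_A$ is a homotopy equivalence. Consider the natural zigzag
$$h\rho\mathcal X\leftarrow\operatorname*{hocolim}_AhU_A\to\operatorname*{hocolim}_AhB_A\leftarrow\operatorname*{hocolim}_AQ_A\to\mathcal X .$$
The first arrow is an equivalence on stalks, because the $U_{\{i\}}$ form an open cover. The second is a real equivalence, and the third is an equivalence on stalks.

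The last arrow is an objectwise equivalence, by cofinality. Indeed, the pairs $(A,\ A\to[m])$ are the non-empty chains of $\mathbb N\times[m]$, ordered by $(i,u)<(j,v)$ when $i<j$ and $u\le v$. This poset is directed, hence contractible.

If $\mathcal X=hX$, then $B$ is augmented over $X$. This gives $\rho hX\to X$, and the whole zigzag lies over $hX$. The last assertion follows by two-out-of-three. ∎

**Theorem (2.5.2) :** *The functors $\Pi_{\infty,n}:\mathrm{Top}\to\mathrm{Cat}_{(\infty,r)}$ and $\Pi_n:\mathrm{Top}\to\mathrm{Cat}_{(n,r)}$ are localizations. The same holds on any full subcategory of $\mathrm{Top}$ which contains the Tychonoff spaces.*

**Proof :** Let $F$ be the functor $F_0a$ on presheaves, or its composite with truncation. By Theorem (2.2.1) and Lemma (2.1.2) it is split, hence a localization.

The $\infty$-category of presheaves is a localization of $\mathcal M$, and each of its arrows is represented by an arrow of $\mathcal M$ ([19], §4.2.4). So $F$ is also a localization when regarded as a functor on $\mathcal M$. By Theorem (2.2.1), it inverts the real equivalences.

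By Theorem (2.3.2), $Fh$ is the functor in the statement. Proposition (2.5.1) shows that $h$ and $\rho$ preserve the maps inverted by $Fh$ and $F$, and are mutually inverse up to zigzags of such maps. They therefore induce an equivalence of the localizations. Since $\rho$ takes Tychonoff values, the argument applies to each of the stated subcategories. ∎

### (2.6).— Infinitely many dimensions

Let $J_1,J_2,\dots$ be admissible, with no reversible term. Put $\mathrm{Seg}^0=\mathcal S$ and $\mathrm{Seg}^{k+1}=\mathrm{Seg}(\mathrm{Seg}^k)$. Forgetting the top arrows gives functors $\mathrm{Seg}^{k+1}\to\mathrm{Seg}^k$. On complete objects, they discard the non-invertible $(k+1)$-arrows. Put
$$\mathrm{Seg}^\omega=\lim_k\mathrm{Seg}^k,\qquad\mathrm{Cat}_{(\infty,\omega)}=\lim_k\mathrm{Cat}_{(\infty,k)}.$$
The second is reflective in the first, since these are limits of presentable $\infty$-categories along right adjoints ([19], §5.5.3).

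For $j\le k$, define $\Phi_j^k:\mathcal E_j\to\mathrm{Seg}^{k-j}$ by
$$\Phi^k_k=\Gamma,\qquad\Phi^k_{j-1}=\mathrm{Seg}(\Phi^k_j)\circ\mathcal P_j.$$
The $\Phi_0^k$ assemble to a functor $\Phi:\mathcal E_0\to\mathrm{Seg}^\omega$. Let $\Pi_\omega(X)$ be the reflection of $\Phi(\ell_0X)$. The completion of $\Phi^k_0(\ell_0X)$ is $\Pi_{\infty,k}(X)$, so $\Pi_\omega(X)$ is the colimit of the $\Pi_{\infty,k}(X)$.

**Theorem (2.6.1) :** *The functor $\Pi_\omega:\mathrm{Top}\to\mathrm{Cat}_{(\infty,\omega)}$ is a localization.*

**Proof :** By the argument of (2.5.2), it suffices to show that $\Phi$ is split. The zigzags of (2.2.1) grow longer with the dimension. We replace them by zigzags of length two, which pass to the limit.

**(a) Nullity.** A $J_j$-null map is $J_{j-1}$-null, because $J_{j-1}$ is $J_j$-contractible.

The sheaves $\underline P$ attached to $J_j$ are also $J_{j-1}$-null. Indeed, a map $J_{j-1}\to P$ which is non-decreasing along paths crossing $J_{j-1}$ in both directions is constant.

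By formula (2) and Corollary (1.2.5), $\|Z\|_j\to\mathcal B$ is therefore $J_{j-1}$-null whenever $Z$ is levelwise $J_{j-1}$-null over a sheaf $\mathcal B$.

**(b) Colimits.** By Corollary (1.2.5), covariant maps and null maps are stable under sequential colimits. So are initial maps. By Proposition (1.3.3), the hom sheaves of $\mathcal P_j$ commute with sequential colimits. So does $\Gamma$, and hence so does each $\Phi_0^k$.

**(c) The section.** By (a), we can define $G^k_j:\mathrm{Seg}^{k-j}\to\mathcal E_j$ by
$$G^k_k=\delta,\qquad G^k_{j-1}(\mathcal C)=\|\mathrm{Seg}(G^k_j)(\mathcal C)\|_j.$$
By Theorem (1.4.2), $\eta$ gives $\mathrm{id}\simeq\Phi^k_jG^k_j$.

Let $\mathcal C=(\mathcal C_k)$ be an object of $\mathrm{Seg}^\omega$. The map $Z_0\to\|Z\|_{k+1}$ induces maps $G^k_0\mathcal C_k\to G^{k+1}_0\mathcal C_{k+1}$. They are compatible with the preceding equivalences, since $Z_0\to\|Z\|$ is the part of $\eta$ in degree $0$. By (b), $G\mathcal C=\operatorname{colim}_kG^k_0\mathcal C_k$ is a section of $\Phi$.

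**(d) The zigzag.** A *fibrewise functor of level $j$* assigns functorially to each $J_j$-null map $\mathcal X\to\mathcal B$ a factorization $\mathcal X\to T\mathcal X\to\mathcal B$. We require that the second map be $J_j$-null, and that $T$ commute with base change and finite products.

Such a $T$ gives a fibrewise functor $T'$ of level $j-1$, as follows. Form the construction $\overline N\mathcal X$ for $J_j$ relatively to $\mathcal B$, using $\mathcal X^{R^m}_{/\mathcal B}$. Apply $T$ to its vertex maps
$$\overline N_m\mathcal X\to\mathcal X\times_{\mathcal B}\dots\times_{\mathcal B}\mathcal X.$$
This gives a Segal object $Z$ over $\mathcal B$ with $Z_0=\mathcal X$. Put $T'\mathcal X=\|Z\|_j$. It has the required properties by (a) and Lemma (1.4.1)(a).

When $\mathcal B$ is a point, $Z$ is good by Lemma (1.3.2), and Theorem (1.4.2) gives
$$\mathcal P_jT'\mathcal X\simeq Z^\delta=\mathrm{Seg}(T)\,\mathcal P_j\mathcal X.\tag{3}$$

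Put $T^k_k=\mathrm{id}$ and $T^k_{j-1}=(T^k_j)'$. We define natural maps
$$\mathcal X\to T^k_j\mathcal X\leftarrow G^k_j\Phi^k_j\mathcal X.\tag{4}$$
For $j=k$ they are the identity and the counit. At level $j-1$, the left map is $Z_0\to\|Z\|_j$. The right map is obtained by applying the one of level $j$ to the hom sheaves of $\mathcal P_j\mathcal X$, realizing, and composing with $\|Z^\delta\|_j\to\|Z\|_j$.

By (3) and Theorem (1.4.2)(b), the maps (4) of level $j-1$ are equivalences on objects and induce the maps (4) of level $j$ on hom sheaves. By descending induction, $\Phi^k_j$ inverts them.

The map $\mathrm{id}\to T^{k+1}_k$ induces maps $T^k_j\to T^{k+1}_j$. These and the maps of (c) commute with (4). For $j=k$ this is the naturality of $Z_0\to\|Z\|$, and for smaller $j$ it follows by functoriality. Passing to the colimit over $k$ gives
$$\mathcal X\to\operatorname*{colim}_kT^k_0\mathcal X\leftarrow G\Phi\mathcal X .$$
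All three functors preserve finite products. For each $i$, the functor $\Phi^i_0$ inverts (4) at level $0$ for all $k\ge i$. By (b), it inverts the two maps above. So $\Phi$ is split. ∎

## CONTENTS

**Introduction**

**Chapter 1 : Paths along an interval**

- (1.1) Notations and definitions
- (1.2) Covariant maps and null maps
- (1.3) The category of paths of a sheaf
- (1.4) Realization of a Segal object

**Chapter 2 : The Poincaré $n$-category**

- (2.1) Notations and definitions
- (2.2) The $(\infty,n)$-category of a sheaf
- (2.3) Poincaré $n$-category of a topological space
- (2.4) Comparison with the Poincaré $n$-groupoid
- (2.5) Geometric realization
- (2.6) Infinitely many dimensions
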